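# Admissible 2-cocycles on the Torelli group come from invariants of homology spheres, up to half the Casson cocycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitsch and Riba showed that an admissible family of 2-cocycles on the Torelli groups comes from an invariant of homology 3-spheres if and only if two cohomological obstructions vanish in every genus. We determine all admissible families, with values in any abelian group $A$. Each is the coboundary of an invariant plus a multiple of one explicit cocycle, half the coboundary of the Casson invariant. The two sequences of obstructions therefore reduce to one element of $A/2A$, which is detected in genus 3.

## 1. Introduction

Let $S^3=V_g\cup W_g$ be the standard Heegaard splitting along $\Sigma_g$. Mapping classes of $\Sigma_g$ fix a marked disc. Let $\mathcal T_g$ be the Torelli group, and let $\mathcal A_g,\mathcal B_g$ be the groups of classes that extend over $V_g,W_g$. Write $\mathcal{TA}_g,\mathcal{TB}_g,\mathcal{AB}_g$ for the pairwise intersections. Each $x\in\mathcal T_g$ gives a homology sphere $M_x=V_g\cup_xW_g$.

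Fix an abelian group $A$. An *invariant* is an $A$-valued invariant $F$ of oriented integral homology spheres with $F(S^3)=0$. Its coboundary is
$$dF(x,y)=F(M_x)+F(M_y)-F(M_{xy}).$$
A family $C=(C_g)$ of 2-cocycles $C_g:\mathcal T_g\times\mathcal T_g\to A$ is *admissible* if:

1. $C_{g+1}$ restricts to $C_g$;
2. $C_g$ is invariant under conjugation by $\mathcal{AB}_g$;
3. $C_g(x,y)=0$ whenever $x\in\mathcal{TA}_g$ or $y\in\mathcal{TB}_g$.

A family given for large $g$ extends to all $g$ by restriction. Every $dF$ is admissible.

### Previous results

Pitsch [P, Theorem 2] proved the following for $A=\mathbb Z$, by an argument valid for groups without 2-torsion. Riba [R, Theorem 1.2] proved it for all $A$.

> An admissible family is the coboundary of an invariant if and only if, for all $g$, (i) the class $[C_g]\in H^2(\mathcal T_g;A)$ vanishes, and (ii) the associated torsor in $H^1(\mathcal{AB}_g;\operatorname{Hom}(\mathcal T_g,A))$ vanishes.

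Riba also showed that $dF=0$ exactly when $F$ is the Rohlin invariant times an element of $A[2]=\{a:2a=0\}$ [R, Theorem 1.1]. The level-$d$ analogue of the construction [PR] likewise starts from trivial cocycles.

Let $a_i,b_i$ be the symplectic basis of $H=H_1(\Sigma_g)$ given by the standard meridians of $V_g$ and $W_g$. Let $\tau:\mathcal T_g\to\Lambda^3H$ be the Johnson homomorphism. Put
$$J(x,y)=\pm\sum_{i<j<k}\tau(x)_{b_i\wedge b_j\wedge b_k}\;\tau(y)_{a_i\wedge a_j\wedge a_k},$$
where subscripts denote coefficients. For the appropriate sign, the Casson invariant satisfies
$$d\lambda=2J$$
(Morita [Mo]; see also [P, Theorem 3]). Pitsch showed that the integral admissible families pulled back from $\Lambda^3H$ are the multiples of $J$, and that $[J]\neq0$ [P, Theorems 3 and 4].

To my knowledge, it was not known which obstructions occur for a general admissible family. The stable rational homology of the Torelli group is now known, and its integral homology is finitely generated in a stable range [MP, G]. Those results do not determine the torsion, and we do not use them.

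### New results

**Theorem A.** *For every abelian group $A$, every admissible family can be written uniquely as*
$$C=dF+aJ,$$
*where $a\in A$ and $F$ is an invariant vanishing on the Poincaré sphere. The map $C\mapsto a \bmod 2A$ gives an exact sequence*
$$0\to A[2]\to\{\text{invariants}\}\xrightarrow{\ d\ }\{\text{admissible families}\}\to A/2A\to0 .$$

**Corollary B.** *For an admissible family $C=dF+aJ$, the following are equivalent:*

- *$C$ is the coboundary of an invariant;*
- *$[C_g]=0$ for a single $g\ge3$;*
- *$a\in2A$.*

So hypothesis (ii) of the Pitsch–Riba theorem can always be deleted, and (i) need only be checked in genus 3. If $A=2A$, for example if $A$ is $\mathbb Q$, $\mathbb Q/\mathbb Z$ or $\mathbb Z/n$ with $n$ odd, both can be deleted. For every $A$, the family $2C$ comes from an invariant.

The proof turns $C$ into a formula for the second differences of a hypothetical invariant under surgery (§3–4). We integrate this formula to an invariant of knots (§5–6), and then to an invariant of homology spheres (§7). The last passage follows Casson's scheme of defining an invariant by its changes under knot surgery.

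## 2. Conventions and quoted results

Manifolds are compact, connected and oriented, and knots are oriented. A *filling* of a closed surface $\Sigma$ is a 3-manifold $P$ with $\partial P=\Sigma$. Fillings and cobordisms are taken up to diffeomorphism relative to the boundary. Gluing is written from left to right. Thus $V_gx$ and $yW_g$ are the reparametrized handlebodies whose union is $M_{xy}$.

A *homology handlebody* is a filling $P$ with the homology of a handlebody. Its *Lagrangian* is $L_P=\ker(H_1\Sigma\to H_1P)$. If $E$ is a cobordism, then $L_P$ and $E$ determine whether $PE$ is a homology handlebody, and determine $L_{PE}$.

A union $N\cup Q$ of fillings of $\Sigma$ and $-\Sigma$ is a homology sphere exactly when $N,Q$ are homology handlebodies with complementary Lagrangians. We then call $N$ a *piece* of that homology sphere. Linking numbers of curves in $N$ determine $L_Q$ and are determined by it. To *replace* $Q$ by $Q'$ always means that $L_{Q'}=L_Q$.

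For a knot $K$ in a piece $N\subset M$, let $N_K\subset M_K$ be the result of $+1$ surgery. The surgery changes $\operatorname{lk}(x,y)$ by $-\operatorname{lk}(x,K)\operatorname{lk}(y,K)$. Hence $L_{N_K}$ depends only on $L_N$, $L_Q$ and $[K]\in H_1(N)$. It equals $L_N$ if $[K]=0$.

A *singular knot* has finitely many transverse double points. Subscripts $+$ and $-$ denote their resolutions, and $\bullet$ denotes an unresolved point.

A *$\Delta$-move* takes place in a ball $B\subset M$. Three strands project to three lines bounding a triangle, each passing over the next cyclically. One strand is moved across the opposite crossing. Let $E$ be $M\setminus\operatorname{int}B$ together with three solid tubes around the strands. With blackboard framings, the move gives a second embedding of $E$ in $M$ with the same linking numbers. If any one tube is deleted, the two embeddings become isotopic.

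We use the following known results.

**(F1)** The groups $\mathcal A_g$, $\mathcal B_g$ and $\mathcal{AB}_g$ map onto the stabilizers in $\mathrm{Sp}(H)$ of $L_a=\langle a_i\rangle$, of $L_b=\langle b_i\rangle$, and of both [P, Lemmas 1 and 3]. So the Torelli group acts transitively on handlebodies with a given Lagrangian.

A symplectic basis containing the classes of given disjoint, homologically independent curves is realized by a geometric basis containing those curves (change of coordinates, [FM]). For a Lagrangian $L$ this gives:

- (a) A nonseparating curve with class in $L$ is a meridian of some handlebody with Lagrangian $L$.
- (b) If disjoint curves $\beta_1,\dots,\beta_n$ give part of a basis of $H_1(\Sigma)/L$, then some handlebody with Lagrangian $L$ has disjoint meridians $\alpha_i$ with $|\alpha_i\cap\beta_j|=\delta_{ij}$.

**(F2)** Two Heegaard splittings of a filling, or of a cobordism, have a common stabilization (Reidemeister–Singer). Two minimal complete disc systems of a compression body are related by handle slides [Bo, Appendix B]. Two Seifert surfaces of a knot in a homology sphere are related by isotopies and by adding and removing tubes [Sa].

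**(F3)** (Johnson [J].) Let $g\ge3$. The kernel of $\tau$ is generated by separating twists. Let $\mathfrak B_3$ be the space of Boolean polynomials of degree at most 3 in symbols $\bar x$, $x\in H$, with $\overline{x+y}=\bar x+\bar y+x\cdot y$. Then $\tau$ and the Birman–Craggs–Johnson homomorphism embed $H_1(\mathcal T_g)$ equivariantly in $\Lambda^3H\oplus\mathfrak B_3$. The image is generated by the *monomials*
$$(x\wedge y\wedge z,\bar x\bar y\bar z),\quad(0,\bar x\bar y),\quad(0,\bar x),\quad(0,1)$$
in distinct basis vectors.

If $R$ is a one-holed torus with symplectic basis $x,y$, the twist about $\partial R$ maps to $(0,\bar x\bar y)$. A bounding pair map of class $c$, whose curves cobound a pair of pants with $\partial R$, maps to $(\pm x\wedge y\wedge c,\ \bar x\bar y(\bar c+1))$.

**(F4)** (Stanford [St]; see [BS, Theorem 1.10].) Let $\xi$ be an $A$-valued invariant of singular knots in $S^3$ with one double point. Suppose that $\xi$ vanishes when the double point is a small kink, and that
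$$\xi(X_{\bullet+})-\xi(X_{\bullet-})=\xi(X_{+\bullet})-\xi(X_{-\bullet})$$
for every $X$ with two double points. Then $\xi(X)=f_0(X_+)-f_0(X_-)$ for some knot invariant $f_0$.

**(F5)** (Naik–Stanford [NS, Theorem C], extending Matveev and Murakami–Nakanishi.) String links with the same linking numbers are related by $\Delta$-moves. Consequently, two embeddings of a handlebody in $S^3$ with the same linking numbers are related by isotopies and $\Delta$-moves on the handles.

**(F6)** (Nakanishi–Ohyama [NO]; see also [Me].) Two 2-component links in $S^3$ with linking number zero and the same coefficient of $z^3$ in the Conway polynomial are related by *self* $\Delta$-moves. These are moves whose three strands belong to one component. That coefficient is the Sato–Levine invariant, and is independent of the orientations of the components.

**(F7)** (Habiro [H, Corollary 5.1].) Every homology sphere is surgery on a $\pm1$-framed link in $S^3$ with zero linking numbers. Two such presentations of the same manifold are related, through such links, by blowing unknotted components up and down.

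**Lemma 2.1.** *Every finite graph $Z$ in a homology sphere $M$ lies in a handlebody $N\subset M$ for which $H_1(Z)\to H_1(N)$ is zero. Every handlebody $N\subset M$ embeds in $S^3$ with the same linking numbers.*

*Proof.* Take a Heegaard splitting $M=N\cup N'$ with $Z\subset N$. Sliding an edge of $Z$ across a meridian disc of $N'$ is an isotopy in $M$. It adds the class of the boundary of the disc to the cycles through that edge. These classes generate $H_1(N)$, so slides of the edges outside a spanning forest prove the first claim. For the second, clasping and twisting the handles realizes any linking matrix. ∎

## 3. From cocycles to brackets

Let $\mathcal D(\Sigma,L)$ be the group of formal integer combinations, with coefficient sum zero, of homology handlebodies with boundary $\Sigma$ and Lagrangian $L$. Let $\mathcal D^0(\Sigma,L)$ be the subgroup involving only handlebodies.

A *bracket* is a collection of bilinear maps
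$$\langle\ ,\ \rangle:\mathcal D(\Sigma,L)\times\mathcal D(-\Sigma,L')\to A,$$
one for each surface and pair of complementary Lagrangians, satisfying *locality*:
$$\langle pE,q\rangle=\langle p,Eq\rangle$$
for every cobordism $E$ such that the terms of $pEq$ are homology spheres. Taking $E$ to be a mapping cylinder shows that brackets are natural under diffeomorphisms. An invariant $F$, extended linearly, gives the bracket $F(pq)$.

**Proposition 3.1.** *For every admissible $C$ there is a bracket with*
$$\langle V_gx-V_g,\ yW_g-W_g\rangle=-C_g(x,y).$$
*Any bracket is determined by its values on these pairs for large $g$.*

Call a cobordism *rising* if it is built from a mapping cylinder by attaching 1-handles, possibly none. Call it *falling* if it is a rising cobordism read backwards.

For the next two lemmas, fix $(\Sigma,L)$. Consider all cobordisms $E$ from a surface $\Sigma'$ to $\Sigma$, and all Lagrangians $L'$, such that gluing on $E$ turns handlebodies with Lagrangian $L'$ into homology handlebodies with Lagrangian $L$. Suppose that for all of these we have homomorphisms $u_E:\mathcal D^0(\Sigma',L')\to A$ with
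$$u_{UE}(v)=u_E(vU)\qquad\text{for every rising }U.\tag{3.1}$$

**Lemma 3.2 (cancellation).** *Let $D$ be the cobordism from $\Sigma'$ to $\Sigma''$ given by one 2-handle along a curve $\beta$. Let $V,V'$ be handlebodies with Lagrangian $L'$, having meridians $\alpha,\alpha'$ respectively that meet $\beta$ once. Then*
$$u_{DE}(V-V')=u_E(VD-V'D).$$

*Proof.* By (3.1), neither side changes when we insert a cancelling pair of handles away from $\alpha,\alpha',\beta$. So assume that $\Sigma''$ has genus $h\ge3$. Let $L''$ be the Lagrangian of $VD$. The group $L^\flat=L'\cap\beta^\perp$ maps isomorphically onto $L''\subset H_1(\Sigma'')=\beta^\perp/\beta$.

*Step 1: the case $\alpha=\alpha'$.* Any curve $\alpha$ meeting $\beta$ once is the belt circle of a one-handle cobordism $U_\alpha$ with $U_\alpha D$ the identity. Every handlebody $V$ with meridian $\alpha$ equals $(VD)U_\alpha$. So this case follows from (3.1).

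If $V''$ has Lagrangian $L''$, the Lagrangian of $V''U_\alpha$ is spanned by $[\alpha]$ and the lift of $L''$ to $\langle\alpha,\beta\rangle^\perp$. It therefore equals $L'$ if and only if $[\alpha]\in L'$.

*Step 2: reduction to disc pushing.* Let $S$ be $\Sigma'$ cut along $\beta$, with boundary circles $\partial_1,\partial_2$. Cap $\partial_1$ with a disc to obtain $\hat S$, and let $\pi=\pi_1(\hat S)$, based in that disc. The kernel $\Lambda$ of $\mathrm{Mod}(S)\to\mathrm{Mod}(\hat S)$ is the disc-pushing group. It is a central extension of $\pi$ by the group generated by the twist $T_\beta$.

The stabilizer of an arc from $\partial_1$ to $\partial_2$ maps onto $\mathrm{Mod}(\hat S)$. Hence $\Lambda$ acts transitively on isotopy classes of curves meeting $\beta$ once. Elements of $\Lambda$ extend over $D$ by the identity on $\Sigma''$.

Let $G\subset\Lambda$ be the stabilizer of $L'$. Choose $\varphi\in\Lambda$ with $\varphi\alpha=\alpha'$. By Step 1, $\varphi\in G$, and the lemma holds for the pair $\varphi V,V'$. Since $(\varphi V)D=VD$, it remains to show that
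$$e(\varphi):=u_{DE}(\varphi V-V)$$
vanishes on $G$.

By (3.1), $u_{DE}$ is $G$-invariant. So $e$ is a homomorphism, and it is unchanged if $V$ is replaced by any handlebody with Lagrangian $L'$. In particular, $e$ kills every element of $G$ that extends over such a handlebody.

A push along $\gamma\in\pi$ changes $[\alpha]$ by a lift of $\pm[\gamma]$ to $\beta^\perp$, and $T_\beta$ changes it by $\pm[\beta]$. By Step 1, $G$ therefore maps isomorphically onto
$$\pi_0=\{\gamma\in\pi:[\gamma]\in L''\}.$$

*Step 3: generators of $\pi_0$.* Let $\pi'\subset\pi_0$ be generated by the simple nonseparating loops in $\pi_0$. It is normal in $\pi$, because conjugation is realized by point pushing.

Let $w$ be a simple loop bounding a one-holed torus $R$. Since $h\ge3$, the group $L''\cap H_1(R)^\perp$ contains a primitive class. Represent it by a simple loop $y$ meeting $R$ only at the base point. One of $yw^{\pm1}$ is simple, so $w\in\pi'$.

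It follows that two simple loops crossing once, at the base point, commute in $\pi/\pi'$. The group $\pi$ is generated by simple loops that pairwise cross in this way: use the $4h$-gon with opposite sides identified, punctured at its vertex. Thus $\pi'\supset[\pi,\pi]$, and so $\pi'=\pi_0$.

*Step 4: $e$ kills the generators.* Orient $\beta$ as $\partial_1\subset\partial S$. The *height* of a class in $L^\flat\oplus\mathbb Z\beta$ is its $\beta$-coefficient.

A simple nonseparating loop $\gamma\in\pi_0$ determines a pair of pants $\Pi\subset S$ with oriented boundary $\partial_1,c,c'$. The heights of $c,c'$ sum to $-1$. Name them so that $c$ has height $n\ge0$. We prove $e(\gamma)=0$ by induction on $n$.

If $n=0$, then $[c]\in L'$. By (F1a), $c$ bounds a disc in a handlebody with Lagrangian $L'$. In this handlebody $\beta$ and $c'$ cobound an annulus. Hence $T_cT_{c'}^{-1}T_\beta$ extends over it. This is the element of $G$ over $\gamma^{\pm1}$, so $e(\gamma)=0$.

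Let $n>0$. Choose $\ell\in L^\flat$ such that $\ell$ and the $L^\flat$-component of $[c]$ are part of a basis of $L^\flat$. The class $\ell-[\beta]$ is orthogonal to $[c]$ and $[\beta]$ and is primitive modulo them. So it is represented by a nonseparating oriented curve $c_1$ in $S\setminus\Pi$.

Join $c_1$ to $c'$ by an arc, approaching $c_1$ from the appropriate side. This enlarges $\Pi$ to a four-holed sphere with oriented boundary $\partial_1,c,c_1,c_2$. The heights of these curves are $1,n,-1,-n$.

After capping $\partial_1$, the loop $\gamma^{\pm1}$ is a product of simple loops parallel to $c_1$ and $c_2$. Both are nonseparating and lie in $\pi_0$. Their pairs of heights are $(-1,0)$ and $(-n,n-1)$. By induction $e$ kills both. ∎

**Lemma 3.3 (extension).** *The elements $vE$ span $\mathcal D(\Sigma,L)$, and there is a unique homomorphism $u:\mathcal D(\Sigma,L)\to A$ with $u(vE)=u_E(v)$.*

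*Proof.* Choose a function $\Phi_0$ on handlebodies with Lagrangian $L$ whose differences are given by $u_{\mathrm{id}}$.

Let $P$ be a homology handlebody with Lagrangian $L$. Choose a Heegaard splitting $P=VD$, with $D$ falling and attached along curves $\boldsymbol\beta=(\beta_1,\dots,\beta_n)$. These curves give part of a basis of $H_1(V)$. By (F1b), some handlebody $V^*$ with $L_{V^*}=L_V$ has meridians dual to them. Then $V^*D$ is a handlebody and $P-V^*D=(V-V^*)D$. This proves the spanning claim. Put
$$\Phi(V;\boldsymbol\beta)=\Phi_0(V^*D)+u_D(V-V^*).$$
Applying Lemma 3.2 $n$ times shows that this is independent of $V^*$.

Write $D=D_1D_2$, where $D_1$ is the handle along some $\beta_i$. Let $V_1$ be any handlebody with $L_{V_1}=L_V$ that has a meridian meeting $\beta_i$ once. Lemma 3.2, applied to $V_1$ and $V^*$, gives
$$\Phi(V;\boldsymbol\beta)=u_D(V-V_1)+\Phi(V_1D_1;\boldsymbol\beta\setminus\beta_i).$$
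Sliding another curve over $\beta_i$ does not change the right side. Taking $V_1=V$ shows invariance under stabilization. By (F2), $\Phi$ depends only on $P$.

Let $u$ be the linear extension of $\Phi$. By construction $u(vD)=u_D(v)$ for falling $D$. Every $E$ has a Heegaard splitting $E=UD$, and then $u_E(v)=u_D(vU)=u(vE)$. ∎

*Proof of Proposition 3.1.* Define
$$\langle V_gx-V_gx',\ yW_g-y'W_g\rangle_0=-C(x,y)+C(x,y')+C(x',y)-C(x',y').$$
The cocycle identity and condition (3) give $C(sx,yt)=C(x,y)$ for $s\in\mathcal{TA}_g$ and $t\in\mathcal{TB}_g$. By (F1), we have a well-defined bilinear map on $\mathcal D^0(\Sigma_g,L_a)\times\mathcal D^0(-\Sigma_g,L_b)$.

It is $\mathcal{AB}_g$-invariant by (2). It is $\mathcal T_g$-invariant because
$$C(xt,t^{-1}y)=C(x,y)+C(t,t^{-1}y)-C(x,t),$$
and the last two terms cancel in the alternating sum. The stabilizer of $(L_a,L_b)$ is $\mathcal T_g\cdot\mathcal{AB}_g$. So $\langle\ ,\ \rangle_0$ transports unambiguously to every surface with a pair of complementary Lagrangians. By (1), it is invariant under stabilization.

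For $v,w$ in the groups $\mathcal D^0$ and a cobordism $E$ between their boundaries, choose a Heegaard splitting $E=UD$ and set
$$\langle v|E|w\rangle=\langle vU,Dw\rangle_0 .$$
This is well defined by (F2). Rising cobordisms can be moved across its left bar, and falling ones across its right bar.

Apply Lemma 3.3 with $u_{E_1}(v)=\langle v|E_1E|w\rangle$. This defines $\langle p|E|w\rangle$ for all $p$ in $\mathcal D$. Falling cobordisms can still be moved across the right bar, because the elements $p=vE_1$ span. We may therefore apply Lemma 3.3 in the second variable. We obtain bilinear maps with
$$\langle vE_1,E_2w\rangle=\langle v|E_1E_2|w\rangle.$$
Locality holds on these spanning elements, hence always.

Finally, any bracket satisfies $\langle vE_1,E_2w\rangle=\langle vU,Dw\rangle$ when $E_1E_2=UD$. This splitting can have arbitrarily large genus, which proves the last assertion. ∎

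## 4. Brackets are symmetric

Let $N_1,N_2$ be disjoint pieces of $M$, with complementary cobordism $E$. Let $s_i$ be the surgery that replaces $N_i$ by $N_i'$. Put
$$[s_1,s_2]_M=\langle(N_1'-N_1)E,\ N_2'-N_2\rangle=\langle N_1'-N_1,\ E(N_2'-N_2)\rangle.\tag{4.1}$$

**Proposition 4.1.** *Every bracket satisfies $\langle p,q\rangle=\langle q,p\rangle$. In particular $[s_1,s_2]_M=[s_2,s_1]_M$.*

*Proof.* The difference $\kappa(p,q)=\langle p,q\rangle-\langle q,p\rangle$ is a bracket. By Proposition 3.1, it suffices to show that $\kappa(V_gx-V_g,zW_g-W_g)=0$ for $g\ge7$.

*Step 1: additivity.* For three disjoint surgeries, consider
$$[s_1,s_3]_{M_{s_2}}-[s_1,s_3]_M.$$
The first formula in (4.1) shows that it is symmetric in $s_1,s_2$. The second shows that it is symmetric in $s_2,s_3$. It is therefore symmetric in $s_1,s_3$, so the corresponding expression for $\kappa$ vanishes.

Take as pieces $V_g$, $W_g$, and a thickened copy of $\Sigma_g$ minus the marked disc lying between them. Reglue these by $x$, $z$ and $y$ in $\mathcal T_g$, respectively. We get
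$$\kappa\big(V_g(x-1)(y-1),(z-1)W_g\big)=\kappa\big(V_g(x-1),(y-1)(z-1)W_g\big)=0 .$$
So $\kappa(V_gx-V_g,zW_g-W_g)$ is a homomorphism in each of $x$ and $z$.

*Step 2: an alternating form.* Choose an orientation-reversing involution $\rho$ of $\Sigma_g$ that preserves the marked disc and exchanges the $i$-th standard meridians of $V_g$ and $W_g$ for every $i$. An equivariant connected sum of diagonal reflections of tori will do. Set
$$k(y,z)=\kappa\big(\rho(yW_g-W_g),\ zW_g-W_g\big).$$
We have $\rho(yW_g)=V_g\,\rho y^{-1}\rho$. So it suffices to prove $k=0$, and $k$ is a bilinear form on
$$\mathcal P=H_1(\mathcal T_g)/\operatorname{im}\mathcal{TB}_g.$$
Naturality under $\rho:\Sigma_g\to-\Sigma_g$ gives $\langle\rho q,q\rangle=\langle q,\rho q\rangle$, so $k(y,y)=0$. Naturality under $\mathcal{AB}_g$ gives $k({}^tG^{-1}y,Gz)=k(y,z)$ for $G\in\mathrm{GL}(L_a)$.

*Step 3: generators of $\mathcal P$.* Let $R$ be a one-holed torus with symplectic basis $x,y$, where $y\in L_b$. By (F1a), the curve in $R$ of class $y$ is a meridian of a handlebody with Lagrangian $L_b$. Then $\partial R$ also bounds a disc, and any bounding pair as in (F3) bounds an annulus. So both maps in (F3) are $\mathcal T_g$-conjugate into $\mathcal{TB}_g$.

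Thus $(0,\bar x\bar y)$ and $(x\wedge y\wedge c,\bar x\bar y\bar c)$ vanish in $\mathcal P$ for all primitive $c\perp x,y$. Take $y=b_i$, and take $x=a_i$ or $x=a_i+z$, where $z$ is a basis vector of another index. With $c$ a basis vector, these relations kill all monomials of degree 2 or 3 that involve some $b$. Taking $z=a_j+b_j$ then kills $(0,\bar b_i)$. Hence $\mathcal P$ is generated by the monomials $m_I$ in the $a_i$, $i\in I$, with $|I|\le3$.

*Step 4: vanishing.* We use transvections, as in [R, Lemma 2.1]. Suppose $i\in I\setminus I'$. Choose $l\notin I\cup I'$, and let $I''$ be $I$ with $i$ replaced by $l$. Let $G$ send $a_l$ to $a_l+a_i$ and fix the other $a_j$. Then
$$Gm_{I''}=m_{I''}\pm m_I,\qquad {}^tG^{-1}m_{I'}=m_{I'}.$$
Invariance gives $k(m_{I'},m_I)=0$. Since $k$ is alternating, it vanishes on all pairs of generators. ∎

In §5–7 we fix a bracket.

## 5. Crossing changes

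Let $X\subset M$ be a singular knot with one double point. Its *index* $n(X)$ is the linking number of the two components of its oriented smoothing. If a piece $N$ contains $X$, then $N_{X_+}$ and $N_{X_-}$ have the same Lagrangian.

**Proposition 5.1.** *There is an invariant $\xi(M,X)\in A$ such that, for every piece $N\supset X$ and every replacement of its complement $Q$ by $Q'$,*
$$\xi(N\cup Q',X)-\xi(N\cup Q,X)=\langle N_{X_+}-N_{X_-},\ Q'-Q\rangle.\tag{5.1}$$
*It can be chosen so that $\xi(S^3,X)=f_0(X_+)-f_0(X_-)$, where $f_0$ is an invariant of knots in $S^3$ vanishing on the unknot.*

*Proof.* *Step 1: construction of $\xi$.* A *matching* $h:(M,X)\to(M',X')$ is a diffeomorphism of regular neighbourhoods that carries $X$ to $X'$ and preserves all orientations and linking numbers. It presents $M=N\cup Q$ and $M'=N\cup Q'$. Let $c(h)$ be the right side of (5.1).

By locality, $c(h)$ is unchanged when $N$ is shrunk. It is invariant under isotopy and additive under composition. It vanishes if $h$ extends to a diffeomorphism $M\to M'$.

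Up to shrinking and isotopy, a diffeomorphism of neighbourhoods carrying $X$ to $X'$ is determined by the bijection of the branches at the double point and by the twisting along the two loops. The linking matrix of the loops has off-diagonal entry $n(X)$, and twisting changes its diagonal entries freely. So two singular knots of the same index admit exactly two classes of matchings, one for each bijection of branches.

Let $X^n\subset S^3$ be the closed 2-braid with one singular crossing and $n$ full twists. It has index $n$. The half-turn about the core of the solid torus containing the braid preserves $X^n$, exchanges the two branches, and extends to $S^3$. Hence $c(h)$ is the same for all matchings $h:(S^3,X^n)\to(M,X)$. Define $\xi(M,X)$ to be this value.

Additivity and locality give (5.1). Adding any function of $n(X)$ to $\xi$ preserves (5.1).

For $X\subset S^3$ with two ordered double points, put
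$$\delta(X)=\big(\xi(X_{\bullet+})-\xi(X_{\bullet-})\big)-\big(\xi(X_{+\bullet})-\xi(X_{-\bullet})\big).$$
This changes sign when the order is reversed. It is invariant under matchings, because the four contributions from (5.1) cancel. Call the double points *interleaved* if the knot visits them in the cyclic order $1,2,1,2$.

*Step 2: $\delta(X)=0$ if the double points are not interleaved.* Let $K=X_{--}$. The $i$-th crossing change is $\pm1$ surgery on the boundary of a disc that meets $K$ twice, with opposite signs. Tube this disc along the arc of $K$ between the two intersection points that avoids the other crossing. We get two disjoint genus one surfaces, both disjoint from $K$.

The crossing changes are thus disjoint surgeries $s_1,s_2$ on neighbourhoods of these surfaces, and they preserve Lagrangians. Apply (5.1) with $Q$ the neighbourhood of the second surface. This gives
$$\xi(X_{\bullet+})-\xi(X_{\bullet-})=[s_1,s_2]_{S^3_K}.$$
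The other difference is $[s_2,s_1]_{S^3_K}$. They agree by Proposition 4.1.

*Step 3: in the interleaved case, $\delta(X)$ depends only on $(m,n)=(n(X_{\bullet-}),n(X_{-\bullet}))$.* Let $e_1,\dots,e_4$ be the edges of $X$ in order. The cycles
$$p=e_1+e_2,\qquad q=e_2+e_3,\qquad r=e_3+e_4$$
form a basis of $H_1(X)$. The pairs of loops at the two double points are $(p,r)$ and $(q,p-q+r)$.

Take two such singular knots with the same $(m,n)$, and identify their neighbourhoods. The difference $\theta$ of the two linking forms is a symmetric bilinear form with
$$\theta(p,r)=\theta(q,p-q+r)=0.$$
A twist along $e_i$ adds to $\theta$ plus or minus the square of the $e_i$-coordinate. Twists along $e_2,e_3$ arrange $\theta(p,q)=\theta(q,r)=0$, which forces $\theta(q,q)=0$. Twists along $e_1,e_4$ then arrange $\theta(p,p)=\theta(r,r)=0$. The identification is now a matching, as required.

Write $\delta(m,n)$ for the common value. The indices of the double points of a singular knot can be prescribed independently. Indeed, clasping the incoming and outgoing edges of one branch at a double point changes only the index of that point.

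*Step 4: removing $\delta$.* We have $\delta(m,n)=-\delta(n,m)$. Also $\delta(n,n)=0$. To see this, take the closed 2-braid with two singular crossings and $2n+1$ half-twists. It has indices $(n,n)$, and the two resolutions of either double point give the same singular knots.

Now take a singular knot with three double points of indices $m,n,n'$, each computed with the other two points resolved negatively. Choose it so that the first is interleaved with the other two, and those two are not interleaved with each other. Changing a resolution from $-$ to $+$ raises the index of each interleaved point by one.

The resolutions form a cube. The function $\xi$ is a 1-cochain on it, with coboundary $\delta$. The signed sum of $\delta$ over the six faces is zero. By Step 2, this reads
$$\delta(m+1,n)-\delta(m,n)=\delta(m+1,n')-\delta(m,n').$$
So $\delta(m,n)-\delta(m,0)$ is independent of $m$. Setting $m=n$ gives
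$$\delta(m,n)=\delta(m,0)-\delta(n,0).$$
Choose $\psi:\mathbb Z\to A$ with $\psi(0)=0$ and $\psi(n+1)-\psi(n)=-\delta(n,0)$. After adding $\psi(n(X))$ to $\xi$, we have $\delta=0$.

*Step 5: kinks.* If the double point of $X$ is a small kink, then $X$ lies in a solid torus $N$ in which both resolutions are isotopic to the core. So $N_{X_+}=N_{X_-}$. Re-embed $N$ as an unknotted solid torus with the same framing. Then (5.1) gives $\xi(X)=\xi(X^0)=0$. Now (F4) provides $f_0$. ∎

## 6. An invariant of knots in homology spheres

The use of $\Delta$-moves on pairs of strands in the next proof is modelled on [NS].

**Lemma 6.1.** *Let $K$ be a null-homologous knot in a handlebody $N$. Let $i,i':N\to S^3$ be embeddings with the same linking numbers and with complements $Q,Q'$. Then*
$$\varepsilon:=f_0(i'K)-f_0(iK)-\langle N_K-N,\ Q'-Q\rangle=0.$$

*Proof.* The quantity $\varepsilon$ has three properties:

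- It is additive along a sequence of embeddings.
- By locality, it is unchanged when $N$ is shrunk to a handlebody in which $K$ is still null-homologous.
- By Proposition 5.1, it depends only on the free homotopy class of $K$ in $N$.

By the first two properties and (F5), we may assume that $N$ is a ball with three tubes attached, and that $i,i'$ differ by the $\Delta$-move on these tubes.

If $K$ can be homotoped off one tube, then $\varepsilon=0$. Indeed, after deleting that tube the two embeddings are isotopic.

In general, the class of $K$ in the free group $\pi_1(N)$ is a product of words $w\,xyx^{-1}y^{-1}w^{-1}$, with $x,y$ among the three generators. Do not reduce this product. Pair each letter of $w$ with the corresponding letter of $w^{-1}$, and pair $x$ with $x^{-1}$ and $y$ with $y^{-1}$. In the resulting chord diagram, every chord crosses at most one other chord.

Homotope $K$ so that it runs straight through a tube once for each letter, with paired strands lying together in their own thin tube. Let $N_0\subset N$ be the ball together with the thin tubes. Then $K$ is null-homologous in $N_0$.

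The restrictions of $i,i'$ to $N_0$ differ by a $\Delta$-move on three bundles of parallel thin tubes. Move the tubes of one bundle, one at a time, across the crossings of the other two bundles. This expresses the move as a sequence of $\Delta$-moves, each on three distinct thin tubes.

Consider one of these moves, with its own genus three handlebody. The knot passes through each of its three tubes twice, in opposite directions. The three corresponding chords have at most one crossing among them. So one chord has adjacent endpoints among the six, and its two letters cancel cyclically. The knot can therefore be homotoped off that tube, and the move contributes zero to $\varepsilon$. ∎

**Proposition 6.2.** *The invariant $f_0$ extends to an invariant $f(M,K)$ of knots in homology spheres such that*
$$f(N\cup Q',K)-f(N\cup Q,K)=\langle N_K-N,\ Q'-Q\rangle\tag{6.1}$$
*whenever $K$ is null-homologous in the piece $N$, and*
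$$f(M,X_+)-f(M,X_-)=\xi(M,X).\tag{6.2}$$

*Proof.* Write $M=N\cup Q$, where $N$ is a handlebody in which $K$ is null-homologous. Choose an embedding $i:N\to S^3$ with the same linking numbers, and let $Q_0$ be its complement. Set
$$f(M,K)=f_0(iK)+\langle N_K-N,\ Q-Q_0\rangle .$$
By Lemma 6.1, this is independent of $i$. By locality, nested choices of $N$ give the same value.

Every choice of $N$ contains a regular neighbourhood of a Seifert surface. If one Seifert surface is obtained from another by adding a tube, both lie in one handlebody, namely a neighbourhood of the smaller surface and the core of the tube. By (F2), $f$ is well defined.

To prove (6.1), use a Seifert surface inside the given piece and apply locality.

To prove (6.2), use Lemma 2.1 to choose a handlebody $N\supset X$ in which both resolutions are null-homologous, and re-embed it in $S^3$. By (5.1) and (6.1), the two sides of (6.2) change by the same amount. They agree in $S^3$. ∎

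Now fix a ball $B$ containing the three oriented strands of a $\Delta$-move, and fix a cyclic order of the strands. Consider pairs $(M,K)$ with $B\subset M$, where $K$ meets $B$ in these strands and traverses them in this order. Let $K^\Delta$ be the result of the move.

Let $E\supset K$ be $M\setminus\operatorname{int}B$ together with the three tubes. Let $P,P'$ be the complements of its two embeddings, so that
$$(M,K)=(E\cup P,K),\qquad (M,K^\Delta)=(E\cup P',K).$$
The fillings $P,P'$ and the Lagrangian of $E_K$ do not depend on $(M,K)$.

**Lemma 6.3.** *Fix a homology handlebody $E^0$ with that Lagrangian. Then*
$$f(M,K^\Delta)-f(M,K)-\langle E_K-E^0,\ P'-P\rangle$$
*is independent of $(M,K)$.*

*Proof.* By Lemma 2.1, choose a handlebody $N\supset B\cup K$ in which $K$ is null-homologous. Replace its complement $Q$ by $Q'$. By (6.1), $f(M,K^\Delta)-f(M,K)$ changes by
$$\langle N_{K^\Delta}-N_K,\ Q'-Q\rangle.$$
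This equals $[s,s']_{M_K}$, where $s$ replaces $P$ by $P'$ and $s'$ replaces $Q$ by $Q'$. The bracket in the statement changes by $[s',s]_{M_K}$. These agree by Proposition 4.1, so we may assume $M=S^3$.

In $S^3$, any two of our knots are related by isotopies and crossing changes outside $B$. By (6.2) and (5.1), passing through a singular knot $X$ changes $f(M,K^\Delta)-f(M,K)$ by
$$\xi(E\cup P',X)-\xi(E\cup P,X)=\langle E_{X_+}-E_{X_-},\ P'-P\rangle .$$
The bracket in the statement changes by the same amount. ∎

## 7. An invariant of homology spheres

**Proposition 7.1.** *If $K_1,K_2\subset M$ have linking number zero, then*
$$\Omega:=f(M,K_1)+f(M_{K_1},K_2)-f(M,K_2)-f(M_{K_2},K_1)=0 .$$

*Proof.* Choose a handlebody $N$ in which both knots are null-homologous. Each is still null-homologous after surgery on the other. By (6.1), replacing the complement $Q$ by $Q'$ changes $\Omega$ by the bracket of $Q'-Q$ with
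$$(N_{K_1}-N)+(N_{K_1K_2}-N_{K_1})-(N_{K_2}-N)-(N_{K_1K_2}-N_{K_2})=0 .$$
So we may assume $M=S^3$.

Perform a self $\Delta$-move on $K_2$ in a ball disjoint from $K_1$, and let $E,P,P'$ be as above. By Lemma 6.3, the difference $f(M_{K_1},K_2)-f(M,K_2)$ changes by
$$\langle E_{K_1K_2}-E_{K_2},\ P'-P\rangle.$$
In $M_{K_2}$, the knot $K_1$ has zero linking number with every curve in $P$. So it is null-homologous in $E_{K_2}$. By (6.1), $f(M_{K_2},K_1)$ changes by the same bracket. The term $f(M,K_1)$ does not change. Hence $\Omega$ is invariant under self $\Delta$-moves on $K_2$, and likewise on $K_1$.

By (F6), $\Omega$ depends only on the Sato–Levine invariant. Consider the boundary of the linear plumbing of three unknotted annuli with $1,n,-1$ full twists. This is a two-bridge link with Conway polynomial $\pm nz^3$, where the sign is independent of $n$. These links have linking number zero and realize every value of the Sato–Levine invariant.

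A two-component two-bridge link has an orientation-preserving involution of $S^3$ exchanging its components. Orient the link so that the involution preserves its orientation. The four terms of $\Omega$ then cancel in pairs. ∎

**Proposition 7.2.** *There is an invariant $F$ with $F(M_K)-F(M)=f(M,K)$ for all $(M,K)$.*

*Proof.* Put $f_+=f$. Suppose $M'$ is $-1$ surgery on $K\subset M$. Then $M$ is $+1$ surgery on the core $K^*\subset M'$ of the surgery torus, which we orient parallel to $K$. Put $f_-(M,K)=-f(M',K^*)$.

Proposition 7.1 now holds for all choices of signs. Indeed, the four manifolds obtained by surgery on sublinks of a $\pm1$-framed two-component link of linking number zero form a square. Viewed from a suitable corner, this is a square of two $+1$ surgeries.

For a link $K_1\cup\dots\cup K_n\subset S^3$ with zero linking numbers and framings $\epsilon_i=\pm1$, consider
$$\sum_{i=1}^n f_{\epsilon_i}(M_{i-1},K_i),$$
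where $M_{i-1}$ is the result of surgery on the first $i-1$ components. By the square relation, the sum is independent of the order.

It is also independent of orientations (compare [HL, Lemma 2.9]). Any component can be put first, so it suffices to treat $f_\pm(S^3,K)$. The square relation for $K$ and a crossing circle expresses the effect of a crossing change on $f_\pm(S^3,K)$ without reference to the orientation of $K$. Moreover, $f_\pm$ vanishes on the unknot. Unknotting $K$ proves the claim.

Finally, suppose that a component is unknotted, and put it first. Its term is zero, and the remaining terms form the sum for the blown-down link. By (F7), the sum defines an invariant $F$.

Any knot in $M$ can be slid to have zero linking number with each component of such a presentation of $M$. Putting it last gives the stated formula. ∎

## 8. Proofs of Theorem A and Corollary B

**Existence.** Let $C$ be admissible. Take its bracket from Proposition 3.1 and the invariant $F$ from Proposition 7.2. The admissible family $C'=C-dF$ has bracket
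$$\langle p,q\rangle'=\langle p,q\rangle-F(pq).$$
By (6.1) and Proposition 7.2, $\langle N_K-N,q\rangle'=0$ whenever $K$ is null-homologous in $N$.

Let $t$ be a separating twist. One of $V_gxt$ and $V_gx$ is obtained from the other by $+1$ surgery on a null-homologous knot. Hence $C'(xt,y)=C'(x,y)$. By Proposition 4.1, also $C'(x,ty)=C'(x,y)$. By (F3), $C'$ is pulled back from $\Lambda^3H$.

It remains to classify such families, as Pitsch did for $A=\mathbb Z$. By Step 3 of Proposition 4.1, $\tau(\mathcal{TB}_g)$ contains every basis trivector involving some $b_i$. Likewise $\tau(\mathcal{TA}_g)$ contains every one involving some $a_i$. So
$$C'(x,y)=c(x_b,y_a),$$
where $x_b$ is the component of $\tau(x)$ in $\Lambda^3L_b$ and $y_a$ is the component of $\tau(y)$ in $\Lambda^3L_a$. The cocycle identity reads
$$c(x_b,y_a)+c(x_b+y_b,z_a)=c(x_b,y_a+z_a)+c(y_b,z_a).$$
The function $c$ vanishes when either argument is zero. Taking $y_a=0$, and then $y_b=0$, shows that $c$ is bilinear.

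It is also $\mathrm{GL}_g(\mathbb Z)$-invariant. For $g\ge7$, the transvection argument in Step 4 of Proposition 4.1 shows that it vanishes on basis trivectors with different index sets. Permutations show that its diagonal values agree. Thus $C'_g=aJ$, and condition (1) shows that the same $a$ works for all $g$.

Let $\mathbf P$ be the Poincaré sphere, so that $\lambda(\mathbf P)=\pm1$. Subtract a multiple $b\lambda$ from $F$ to arrange $F(\mathbf P)=0$, and add $2b$ to $a$. This gives the required decomposition.

**The obstruction.** If $a=2b$, then $aJ=d(b\lambda)$.

Conversely, suppose that for one $g\ge3$ there is a function $q:\mathcal T_g\to A$ with
$$aJ(x,y)=q(x)+q(y)-q(xy).$$
Choose a separating twist $t\in\mathcal T_g$ with $\lambda(M_t)$ odd, for example the twist about the boundary of a one-holed torus with the Seifert form of the trefoil. By (F3), $t^2$ is a product of commutators in $\mathcal T_g$.

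Expand $q(t^2)$ along this product, using the displayed identity and its consequence $q(x)+q(x^{-1})=aJ(x,x^{-1})$. The values of $q$ on the individual letters cancel. What remains is $q(t^2)=na$, where the integer $n$ depends only on $J$ and the chosen product.

The same expansion for $\lambda$ gives $\lambda(M_{t^2})=2n$. Since $J(t,t)=0$, we obtain $n=\lambda(M_t)$ and $2q(t)=na$. As $n$ is odd, $a\in2A$. This proves Corollary B.

**Uniqueness and exactness.** Suppose $dF+aJ=0$ and $F(\mathbf P)=0$. Then $a=2b$ by the preceding paragraph, and $d(F+b\lambda)=0$. The Rohlin invariant is $\lambda\bmod2$, so [R, Theorem 1.1] gives $F+b\lambda=b'\lambda$ with $2b'=0$. Evaluating on $\mathbf P$ gives $b=b'$. Hence $F=0$ and $a=0$.

Exactness of the sequence in Theorem A now follows from [R, Theorem 1.1], Corollary B, and the admissibility of $aJ$ for every $a\in A$. ∎
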